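\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mt}{\widehat{\mu}}
\newcommand{\loc}{\mathbf{loc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sL}{\sigma_{\ell}}
\newcommand{\sR}{\sigma_{\mathrm{r}}}

\title{Locating light particles in the open ASEP: a short proof}
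\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmid and Yang determined the stationary location of a light particle in the open asymmetric simple exclusion process (ASEP) with semi-permeable boundaries. We give a short, self-contained proof of their theorem for the maximal current phase. A matrix product with nonnegative entries, the monotonicity of the current and one second moment bound replace Askey--Wilson theory and Liggett's ergodic theorem. The same matrices give short proofs of their theorems for the high and low density phases and for the coexistence line. We obtain these for any fixed number of light particles and for all boundary rates.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}
Add a fixed number of second class, or \emph{light}, particles to the open ASEP, and forbid them to enter or leave. Where are they found under the stationary measure when the system is long? Schmid and Yang \cite{SY} showed that the answer depends on the phase. A single light particle stays near one of the two ends in the maximal current phase, with explicit probabilities. It stays near the left end in the high density phase and near the right end in the low density phase, and it is uniformly distributed on the coexistence line.

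Their proofs rest on several substantial theories, which we review in Section~\ref{sec:related}. The purpose of this paper is to show that none of these is needed. The proof of the main theorem, on the maximal current phase, is contained in Sections~\ref{sec:MPA} and~\ref{sec:MC}. Section~\ref{sec:other} treats the other two location theorems. We use only basic facts on finite Markov chains, and every ingredient taken from earlier work is reproved. The mixing time theorem of \cite{SY} concerns a different question and is not treated here.

\subsection{Definition of the model}
Fix rates $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $0\le q<1$. A configuration is a word $\tau\in\{0,1,2\}^N$, in which $0$ is a hole, $1$ an ordinary particle and $2$ a light particle. On each bond the exchanges
\[
10\to01,\qquad 12\to21,\qquad 20\to02
\]
occur at rate $1$, and their reverses at rate $q$. At site $1$, the changes $0\to1$ and $1\to0$ occur at rates $\alpha$ and $\gamma$. At site $N$ they occur at rates $\delta$ and $\beta$.

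The number $r$ of light particles is conserved. Every configuration with $r$ light particles leads to $0^{N-r}2^r$, so these configurations carry a unique stationary measure $\mt_{N,r}$. We write $\loc_1<\dots<\loc_r$ for the positions of the light particles, and $\mu_N=\mt_{N,0}$ for the stationary measure of the standard open ASEP.

The usual parameters $A,C\ge0$ and $B,D\in(-1,0]$ are determined by
\begin{equation}\label{eq:ABCD}
\begin{aligned}
\beta(A+B)&=1-q-\beta+\delta, &\qquad \beta AB&=-\delta,\\
\alpha(C+D)&=1-q-\alpha+\gamma, &\qquad \alpha CD&=-\gamma .
\end{aligned}
\end{equation}
Reflecting the lattice and interchanging $0$ with $1$ gives the same model with $(A,B)$ and $(C,D)$ interchanged. We call this the particle--hole symmetry.

We write $\llbracket a,b\rrbracket=\mathbb Z\cap[a,b]$ and use the convention $0^0=1$. The letters $K$ and $c$ denote positive constants that depend only on the rates and the number of light particles. They may change from line to line.

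\subsection{Location of the light particles}
Throughout, $a_N$ and $b_N$ are integers with $1\le a_N<b_N\le N$, $a_N\to\infty$ and $N-b_N\to\infty$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{SY}}]\label{thm:MC}
Let $\max(A,C)\le1$ and $AC\ne1$, and put
\[
\sL=\frac{3-C-D-CD}{4(1-CD)},\qquad \sR=\frac{1+A+B-3AB}{4(1-AB)}.
\]
Then, as $N\to\infty$, we have $\mt_{N,1}(\loc_1\in\llbracket a_N,b_N\rrbracket)\to0$ and
\[
\mt_{N,1}(\loc_1\in\llbracket 1,a_N\rrbracket)\to\frac{\sL-1/2}{\sL-\sR},\qquad
\mt_{N,1}(\loc_1\in\llbracket b_N,N\rrbracket)\to\frac{1/2-\sR}{\sL-\sR}.
\]
\end{theorem}

Note that
\begin{equation}\label{eq:sigma}
\sL-\frac12=\frac{(1-C)(1-D)}{4(1-CD)},\qquad \frac12-\sR=\frac{(1-A)(1-B)}{4(1-AB)}.
\end{equation}
Thus $\sL\ge1/2\ge\sR$. The first inequality is strict exactly when $C<1$ and the second exactly when $A<1$. In particular $\sL>\sR$.

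The next two results cover the remaining phases.

\begin{theorem}\label{thm:HD}
Fix $r\ge1$. If $A\ge1$ and $A>C$, then $\mt_{N,r}(\loc_r\le a_N)\to1$. If moreover $A>1$, then
\[
\mt_{N,r}(\loc_r>a)\le Ke^{-ca}\qquad\text{for all }N\ge r\text{ and }a\ge0 .
\]
Symmetrically, if $C\ge1$ and $C>A$, then $\mt_{N,r}(\loc_1\ge b_N)\to1$.
\end{theorem}

\begin{theorem}\label{thm:coex}
Fix $r\ge1$ and let $A=C>1$. Under $\mt_{N,r}$, the vector $(\loc_1,\dots,\loc_r)/N$ converges in distribution to $(U,\dots,U)$, where $U$ is uniform on $[0,1]$.
\end{theorem}

These contain Theorems 1.3 and 1.5 of \cite{SY}. There the case $AC>1$, which includes the coexistence line, is restricted to $r=1$ and $ABCD\notin\{1,q^{-1},q^{-2},\dots\}$.

\subsection{Density of the standard open ASEP}
As in \cite{SY}, Theorem~\ref{thm:MC} is deduced from the single-site densities of the model without light particles. The limits in the next statement are known \cite[Propositions 1.7 and 1.9]{SY}. Our main simplification is their proof, given in Section~\ref{sec:MC}.

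\begin{proposition}\label{prop:density}
Let $\max(A,C)\le1$ and $AC\ne1$. Then
\[
\bigl|\mu_n(\tau_i=1)-\tfrac12\bigr|\le K\min(i,n+1-i)^{-1/4}\qquad\text{for }1\le i\le n .
\]
Moreover, $\mu_n(\tau_1=1)\to\sL$ and $\mu_n(\tau_n=1)\to\sR$ as $n\to\infty$.
\end{proposition}

\subsection{Related works}\label{sec:related}
The matrix product ansatz and its telescoping proof are due to Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Representing a second class particle by a commutator goes back to \cite{DJLS}. For the present model, see Arita \cite{Ari} and Ayyer, Lebowitz and Speer \cite{ALS} when $q=0$, and Uchiyama \cite{Uch} in general. Up to a diagonal change of basis, our matrices for particles and holes are those of Enaud and Derrida \cite{ED}, who also expanded their products as sums over paths.

The closest work is \cite{SY}. Its Proposition 2.1 identifies the law of one light particle with the normalized gradient of the density profile of $\mu_{N+1}$, and we keep that idea. In \cite{SY} the identity is justified with the Askey--Wilson representation of \cite{USW}. The boundary densities are computed from the half-line limits of \cite{BW,Yang} and extended to exceptional parameters by a sandwiching argument. The bulk density comes from Liggett's theorem \cite[Part III, Theorem 3.29]{Lig99}. Several light particles are handled by a multi-scale argument built on the moderate deviation bounds of \cite{LS}. The coexistence line requires the results of \cite{WWY,BM}.

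More recently, Schmid and Yang proved sharp approximations of $\mu_N$ in three papers \cite{SY1,SY2,SY3}. In \cite{SY1} they deduce the limits in Theorem~\ref{thm:HD} for $AC>1$ and all $r$, under Liggett's condition $\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$. The estimates of \cite{SY3} are much finer than Proposition~\ref{prop:density}, and for $q>0$ they again use Askey--Wilson polynomials.

Two more ideas are borrowed. Comparing boundary rates by coupling, and reading off the bulk density from the current, both go back to Liggett \cite{Lig75,Lig99}. Our second moment bound stands in for his classification of translation invariant stationary measures. Lemma~\ref{lem:nest} extends the color projection of \cite[Section 4.2]{SY}, which is its case $r=0$.

\subsection{Overview of the proof ideas}
In the Enaud--Derrida representation, the matrix of a light particle has nonnegative entries. For $AC<1$ this gives the identity of \cite{SY} configuration by configuration, with a positive constant. In this form it says two further things: the density profile decreases, and two neighboring sites are exchangeable up to the drop in density between them.

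In the maximal current phase the current is at least $(1-q)/4$. This makes the mean product of neighboring spins $2\tau_i-1$ nonpositive, again up to the drop in density. By exchangeability, the same holds for all pairs in a block on which the profile is nearly flat. The second moment of the block average is then small, which forces the density to be close to $1/2$ and the current close to $(1-q)/4$. Finally, the boundary densities are affine functions of the current.

For the other phases, the key point is that the matrix product converges whenever $q^rAC<1$, and that a coupling allows us to increase $r$. So we may assume convergence. It then suffices to test the matrices on geometric sequences.

\subsection{Outline of the paper}
Section~\ref{sec:MPA} constructs the stationary measure. Section~\ref{sec:MC} proves Proposition~\ref{prop:density} and Theorem~\ref{thm:MC}. Section~\ref{sec:other} proves Theorems~\ref{thm:HD} and~\ref{thm:coex}.

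\section{A matrix product with nonnegative entries}\label{sec:MPA}

In this section we write down the matrices and check that they give $\mt_{N,r}$. They are banded and act on real sequences $f=(f(h))_{h\ge0}$. Inequalities between sequences or matrices are meant entrywise.

Put $x_h=1-BDq^h>0$ and $y_h=1-q^h$. Terms containing the factor $y_0=0$ are omitted. Define
\[
\bd f(h)=Bq^hf(h)+x_hf(h+1),\qquad \be f(h)=Dq^hf(h)+y_hf(h-1),
\]
and
\[
\bD=1+\bd,\qquad \bE=1+\be,\qquad \bL=1-\be\bd,\qquad \bG=\bD+\bE .
\]
Multiplying out gives
\begin{equation}\label{eq:L}
\bL f(h)=-Dq^hx_h\,f(h+1)+\bigl(q^hx_h+BDq^{h-1}y_h\bigr)f(h)-Bq^{h-1}y_h\,f(h-1),
\end{equation}
and the same computation for $\bd\be$ gives $1-\bd\be=q\bL$. Since $B,D\in(-1,0]$, the matrices $\bD$, $\bE$ and $\bL$ are nonnegative, and their $(0,0)$ entries are positive.

For $\theta\ge0$ let $v_\theta(h)=\theta^h$. We use the pairing
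\[
\langle f,g\rangle=\sum_{h\ge0}\pi_hf(h)g(h),\qquad\text{where }\pi_0=1\text{ and }\pi_{h+1}y_{h+1}=\pi_hx_h .
\]
The weights $\pi_h$ are positive and bounded. The adjoints $\bd^*$ and $\be^*$ are obtained from $\be$ and $\bd$, respectively, by interchanging $B$ and $D$. In particular $\bG^*=\bG$.

\begin{lemma}\label{lem:algebra}
We have $\bD\bE-\bE\bD=(1-q)\bL$, as well as
\begin{gather}
\bD\bE-q\bE\bD=(1-q)(\bD+\bE),\qquad \bD\bL-q\bL\bD=\bL\bE-q\bE\bL=(1-q)\bL,\label{eq:bulk}\\
(\beta\bD-\delta\bE)v_A=(1-q)v_A,\qquad (\alpha\bE-\gamma\bD)^*v_C=(1-q)v_C .\label{eq:bdry}
\end{gather}
\end{lemma}

\begin{proof}
From $\be\bd=1-\bL$ and $\bd\be=1-q\bL$ we get $\bE\bD=\bG-\bL$ and $\bD\bE=\bG-q\bL$. We also get $\bd\bL=(1-\bd\be)\bd=q\bL\bd$ and $\bL\be=\be(1-\bd\be)=q\be\bL$. This proves the commutator identity and \eqref{eq:bulk}. Next,
\[
(\bd+AB\be)v_A(h)=A^h\bigl(Bq^h+Ax_h+ABDq^h+By_h\bigr)=(A+B)A^h .
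\]
By \eqref{eq:ABCD} this is the first identity in \eqref{eq:bdry}. The second follows in the same way from $(\be^*+CD\bd^*)v_C=(C+D)v_C$.
\end{proof}

The entries of $\bD$ and $\bE$ are bounded, and the entries in row $h\ge1$ of $\bL$ are at most $Kq^{h-1}$. Hence, with $K$ depending also on $\theta$ and $\theta'$,
\begin{equation}\label{eq:growth}
\bD v_\theta,\ \bE v_\theta\le Kv_\theta,\qquad \bL v_\theta\le Kv_{\theta'}\qquad\text{whenever }\theta,\theta'>0\text{ and }\theta'\ge q\theta .
\end{equation}
Set $(\bX_0,\bX_1,\bX_2)=(\bE,\bD,\bL)$, and give a word $\tau$ the weight
\[
w(\tau)=\langle v_C,\bX_{\tau_1}\cdots\bX_{\tau_N}v_A\rangle>0 .
\]
Let $Z_{N,r}$ be the total weight of the words of length $N$ with $r$ light particles.

\begin{proposition}\label{prop:MPA}
If $q^rAC<1$, then $Z_{N,r}<\infty$ and $\mt_{N,r}(\tau)=w(\tau)/Z_{N,r}$.
\end{proposition}

\begin{proof}
Choose $\theta>A$ and $p>q$ with $p^r\theta C<1$. By \eqref{eq:growth}, the sequence $\bX_{\tau_1}\cdots\bX_{\tau_N}v_A$ is at most a multiple of $v_{p^r\theta}$, so $w(\tau)<\infty$.

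Let $\tau^{(i)}$ be $\tau$ with its $i$th letter deleted. Put
\[
t_i=(1-q)w(\tau^{(i)})\ \text{ if }\tau_i=1,\qquad t_i=-(1-q)w(\tau^{(i)})\ \text{ if }\tau_i=0,\qquad t_i=0\ \text{ if }\tau_i=2 .
\]
Under $w$, the net flow out of $\tau$ through exchanges on the bond $(i,i+1)$ equals $t_i-t_{i+1}$. For $\tau_i\tau_{i+1}\in\{10,12,20\}$ this is \eqref{eq:bulk}. Both sides change sign when the two letters are swapped, and both vanish when the letters are equal. By \eqref{eq:bdry}, the net flows out of $\tau$ through the left and right boundary moves are $-t_1$ and $t_N$. These flows sum to zero, so $w$ is stationary.
\end{proof}

\section{The maximal current phase}\label{sec:MC}

In this section we assume $A,C\le1$ and $AC<1$. Put $n=N+1$, let $\EE$ denote expectation under $\mu_n$, and write
\[
s_i=2\tau_i-1,\qquad m_i=\EE s_i .
\]

\subsection{Two properties of the stationary measure}

\begin{lemma}\label{lem:relation}
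We have $m_1>m_2>\dots>m_n$, and
\begin{align}
\mt_{N,1}(k\le\loc_1\le l)&=\frac{m_k-m_{l+1}}{m_1-m_n} &&\text{for }1\le k\le l\le N,\label{eq:relation}\\
\bigl|\EE[s_i(s_j-s_{j+1})]\bigr|&\le m_j-m_{j+1} &&\text{for }i\notin\{j,j+1\}.\label{eq:exch}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be words in $\{0,1\}$ of lengths $j-1$ and $N-j$. By Proposition~\ref{prop:MPA} and the identity $\bD\bE-\bE\bD=(1-q)\bL$,
\[
\mu_n(\xi10\xi')-\mu_n(\xi01\xi')=c_N\,\mt_{N,1}(\xi2\xi'),\qquad c_N=(1-q)Z_{N,1}/Z_{n,0}>0 .
\]
Summing over $\xi$ and $\xi'$ gives $m_j-m_{j+1}=2c_N\,\mt_{N,1}(\loc_1=j)>0$, and \eqref{eq:relation} follows. Multiplying by $s_i=\pm1$ before summing gives \eqref{eq:exch}.
\end{proof}

By stationarity, the mean current $J$ is the same at both boundaries and across every bond. It equals $\alpha\mu_n(\tau_1=0)-\gamma\mu_n(\tau_1=1)$ at the left boundary, and $\mu_n(\tau_i\tau_{i+1}=10)-q\mu_n(\tau_i\tau_{i+1}=01)$ across a bond. In terms of spins,
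\begin{align}
2J&=\alpha-\gamma-(\alpha+\gamma)m_1=\beta-\delta+(\beta+\delta)m_n,\label{eq:Jbdry}\\
4J&=(1-q)\bigl(1-\EE[s_is_{i+1}]\bigr)+(1+q)(m_i-m_{i+1}).\label{eq:Jbulk}
\end{align}
We also record from \eqref{eq:ABCD} that
\begin{equation}\label{eq:rates}
2(\alpha-\gamma)-(1-q)=\alpha(1-C)(1-D),\qquad \alpha+\gamma=\alpha(1-CD),
\end{equation}
and likewise with $(\beta,\delta,A,B)$ in place of $(\alpha,\gamma,C,D)$.

\begin{lemma}\label{lem:current}
We have $J\ge(1-q)/4$.
\end{lemma}

\begin{proof}
Run two copies of the standard open ASEP with the same Poisson clocks, and give the second an additional clock that fills site $1$. If the second copy starts above the first, it stays above. So $m_n$ is nondecreasing in $\alpha$, and by \eqref{eq:Jbdry} so is $J$. In the same way $m_1$ is nonincreasing in $\beta$, so $J$ is nondecreasing in $\beta$.

By \eqref{eq:rates}, both $\alpha-\gamma$ and $\beta-\delta$ are at least $(1-q)/2$. Lower $\alpha$ and $\beta$ until both differences equal $(1-q)/2$. For the new rates, the numbers $\bD=\bE=2$ satisfy \eqref{eq:bdry} and the first relation in \eqref{eq:bulk}. The telescoping argument of Proposition~\ref{prop:MPA} therefore shows that the uniform measure on $\{0,1\}^n$ is stationary. Its current is $(1-q)/4$.
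\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Put $\varepsilon=4J/(1-q)-1\ge0$ and $\kappa=(1+q)/(1-q)\ge1$. Then \eqref{eq:Jbulk} reads $\EE[s_is_{i+1}]=-\varepsilon+\kappa(m_i-m_{i+1})$. Moving the second index to the right by \eqref{eq:exch}, we obtain
\[
\EE[s_is_j]\le-\varepsilon+\kappa(m_i-m_j)\qquad\text{for all }i<j .
\]

Let $k\ge2$, and cut any $k^2$ consecutive sites into $k$ blocks of length $k$. Since $m$ is decreasing with values in $[-1,1]$, it drops by at most $2/k$ on one of these blocks, say $I$. Let $m_I$ be the average of $m$ over $I$. Then
\begin{equation}\label{eq:second}
m_I^2\le\EE\Bigl[\Bigl(\frac1k\sum_{i\in I}s_i\Bigr)^2\Bigr]\le\frac1k+\Bigl(1-\frac1k\Bigr)\Bigl(\frac{2\kappa}k-\varepsilon\Bigr)\le\frac{1+2\kappa}k-\frac\varepsilon2 .
\end{equation}

Given a site $i$, take $k=\lfloor\min(i,n+1-i)^{1/2}\rfloor$. We may assume $k\ge2$. There is such a block $I$ among the first $k^2$ sites, and another one $I'$ among the last $k^2$ sites. By monotonicity $m_{I'}\le m_i\le m_I$, so $m_i^2\le(1+2\kappa)/k$. This is the first claim.

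Taking $k=\lfloor\sqrt n\rfloor$ in \eqref{eq:second} shows that $\varepsilon\to0$, that is, $J\to(1-q)/4$. Now \eqref{eq:Jbdry}, \eqref{eq:rates} and \eqref{eq:sigma} give
\[
m_1\to\frac{(1-C)(1-D)}{2(1-CD)}=2\sL-1,\qquad m_n\to-\frac{(1-A)(1-B)}{2(1-AB)}=2\sR-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MC}]
By Proposition~\ref{prop:density}, the numbers $m_{a_N}$, $m_{a_N+1}$, $m_{b_N}$ and $m_{b_N+1}$ tend to $0$, while $m_1\to2\sL-1$ and $m_n\to2\sR-1$. Since $\sL>\sR$, the three limits follow from \eqref{eq:relation}.
\end{proof}

\section{The high and low density phases and the coexistence line}\label{sec:other}

In this section we prove Theorems~\ref{thm:HD} and~\ref{thm:coex}. By the particle--hole symmetry we may assume $A\ge C$.

\subsection{Adding light particles}

\begin{lemma}\label{lem:nest}
Let $r\le R\le N$. There is a coupling of $\tau\sim\mt_{N,r}$ and $\tau'\sim\mt_{N,R}$ in which every site that is light in $\tau$ is also light in $\tau'$.
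\end{lemma}

\begin{proof}
Drive both processes with the same clocks. A bond clock of rate $1$ moves the higher of the two letters to the right, for the order $1\succ2\succ0$, and a bond clock of rate $q$ moves it to the left. A boundary clock writes $0$ or $1$ on its site unless that site is light. Consider the pairs of configurations for which
\[
\mathbf 1\{\tau'_i=1\}\le\mathbf 1\{\tau_i=1\}\quad\text{and}\quad\mathbf 1\{\tau'_i=0\}\le\mathbf 1\{\tau_i=0\}\qquad\text{for all }i .
\]
Boundary clocks preserve these inequalities. A bond clock sorts each of these indicators in the same direction in both processes, so it preserves them too. Any stationary law of the joint chain on this nonempty finite set is a coupling as required.
\end{proof}

\subsection{Geometric test sequences}
For $\theta>0$, the definition of $\bG$ gives
\begin{equation}\label{eq:test}
\bG v_\theta=\lambda(\theta)v_\theta-\chi(\theta)v_{q\theta},\qquad \lambda(\theta)=2+\theta+\frac1\theta,\qquad \chi(\theta)=\frac{(1-B\theta)(1-D\theta)}\theta>0 .
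\end{equation}
As $\bG$ is nonnegative, it follows that $\bG^nv_\theta\le\lambda(\theta)^nv_\theta$. For $\theta=A>1$ this bound has the right order.

\begin{lemma}\label{lem:harmonic}
Let $A>1$. The sequences $u_n=\lambda(A)^{-n}\bG^nv_A$ decrease to a limit $u_\infty$ with $u_\infty(0)>0$.
\end{lemma}

\begin{proof}
Let $\theta=\max(qA,1)<A$. By \eqref{eq:test},
\[
0\le u_n-u_{n+1}=\chi(A)\lambda(A)^{-n-1}\bG^nv_{qA}\le K\bigl(\lambda(\theta)/\lambda(A)\bigr)^nv_\theta .
\]
Summing over $n$ gives $u_\infty\ge v_A-Kv_\theta$, so $u_\infty(h)>0$ for large $h$. The limit satisfies $\lambda(A)u_\infty(h)=\bG u_\infty(h)\ge x_hu_\infty(h+1)$, so positivity propagates down to $h=0$.
\end{proof}

Suppose now that $A>1$, and write $\lambda=\lambda(A)$. Fix $R\ge\max(r,2)$ with $q^RA^2<1$, and let $N\ge R$. Then Proposition~\ref{prop:MPA} applies to $\mt_{N,R}$. The $R$ light particles cut the remaining sites into gaps of lengths $n_0,\dots,n_R$, which sum to $N-R$. The probability of given gaps is proportional to
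\[
W(n_0,\dots,n_R)=\lambda^{R-N}\bigl\langle\bG^{n_0}v_C,\ \bL\bG^{n_1}\bL\cdots\bG^{n_{R-1}}\bL\bG^{n_R}v_A\bigr\rangle .
\]

\begin{lemma}\label{lem:gaps}
Let $\bar C=\max(C,1)$. There is $\varrho<1$ such that
\[
W(n_0,\dots,n_R)\le K\bigl(\lambda(\bar C)/\lambda\bigr)^{n_0}\varrho^{\,n_1+\dots+n_{R-1}} .
\]
\end{lemma}

\begin{proof}
Put $\theta_j=A^{2j/R-1}$ for $1\le j\le R$. Since $qA^{2/R}<1$, we have $q\theta_j\le\theta_{j-1}$ for $j\ge2$, and we can choose $\theta_0\in(q\theta_1,1/A)$. By \eqref{eq:test} and \eqref{eq:growth},
\[
\bL\bG^{n_j}v_{\theta_j}\le K\lambda(\theta_j)^{n_j}v_{\theta_{j-1}}\qquad\text{for }1\le j\le R .
\]
Apply this for $j=R,\dots,1$, starting from $v_{\theta_R}=v_A$. On the other side, $\bG^{n_0}v_C\le\lambda(\bar C)^{n_0}v_{\bar C}$, and $\langle v_{\bar C},v_{\theta_0}\rangle<\infty$ because $\bar C\le A$. For $1\le j<R$ we have $1/A<\theta_j<A$ and hence $\lambda(\theta_j)<\lambda$. Take $\varrho=\max_{1\le j<R}\lambda(\theta_j)/\lambda$.
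\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:HD} for $A>1$]
Here $\lambda(\bar C)<\lambda$, so Lemma~\ref{lem:gaps} gives
\[
W(n_0,\dots,n_R)\le Ke^{-c(n_0+\dots+n_{R-1})}.
\]
Keeping only the $(0,0)$ entries of the factors $\bL$, we see that the total mass of $W$ is at least
\[
W(0,\dots,0,N-R)\ge(1-BD)^Ru_\infty(0)>0 .
\]
Since $\loc_R=R+n_0+\dots+n_{R-1}$, we get $\mt_{N,R}(\loc_R>a)\le Ke^{-ca}$. Lemma~\ref{lem:nest} transfers this bound to $\mt_{N,r}$. The finitely many $N<R$ are absorbed in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
Now $v_C=v_A$. With $\widetilde\bG=\bG/\lambda$, we have
\[
W(n_0,\dots,n_R)=\bigl\langle u_{n_0},\ \bL\widetilde\bG^{n_1}\bL\cdots\widetilde\bG^{n_{R-1}}\bL u_{n_R}\bigr\rangle\le K\varrho^{\,n_1+\dots+n_{R-1}} .
\]
Let $S_N(i)$ be the sum of $W$ over all gaps with $\loc_1=n_0+1=i$. Then $S_N(i)\le K$. By Lemma~\ref{lem:harmonic} and dominated convergence, as $\min(i,N-i)\to\infty$,
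\[
S_N(i)\to S=\sum_{n_1,\dots,n_{R-1}\ge0}\bigl\langle u_\infty,\ \bL\widetilde\bG^{n_1}\bL\cdots\widetilde\bG^{n_{R-1}}\bL u_\infty\bigr\rangle\in(0,\infty).
\]
So the total mass of $W$ is asymptotic to $SN$, and $\loc_1/N$ converges in distribution to $U$ under $\mt_{N,R}$. Summing the bound on $W$ and dividing by the total mass also gives $\mt_{N,R}(\loc_R-\loc_1>a)\le Ke^{-ca}$. This proves the theorem for $R$ light particles. By Lemma~\ref{lem:nest}, the $r$ light particles of $\mt_{N,r}$ can be placed among them, which proves it for $r$.
\end{proof}

It remains to treat the border between the high density and maximal current phases.

\begin{proof}[Proof of Theorem~\ref{thm:HD} for $A=1>C$]
We compare with the case of one light particle. Let $\bM_{n,k}$ be the sum of all products of $k$ factors $\bL$ and $n-k$ factors $\bG$. Since $\bD\bG-\bG\bD=(1-q)\bL$,
\[
(1-q)\bM_{n,1}=\bD\bG^n-\bG^n\bD\le\bG^{n+1}.
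\]
For $k\ge2$, splitting each product at its second $\bL$ gives
\[
(1-q)\bM_{n,k}=(1-q)\sum_j\bM_{j,1}\bL\bM_{n-j-1,k-2}\le\sum_j\bG^{j+1}\bL\bM_{n-j-1,k-2}\le\bM_{n+1,k-1}.
\]
Thus $\bM_{n,k}\le(1-q)^{-k}\bG^{n+k}$. The event $\{\loc_r=i\}$ has weight $\langle v_C,\bM_{i-1,r-1}\bL\bG^{N-i}v_1\rangle$, which is therefore at most $K\langle v_C,\bG^{i+r-2}\bL\bG^{N-i}v_1\rangle$. We also have $Z_{N+r-1,1}\le KZ_{N+r,0}$. Summing over $i>a_N$, we obtain
\begin{equation}\label{eq:compare}
Z_{N,r}\,\mt_{N,r}(\loc_r>a_N)\le KZ_{N+r,0}\,\mt_{N+r-1,1}(\loc_1>a_N).
\end{equation}
The last probability tends to $0$ by Theorem~\ref{thm:MC}, because $\sR=1/2$. It remains to show that $Z_{N,r}\ge cZ_{N+r,0}$.

For $0\le\theta<1$ put $z_n(\theta)=\langle v_\theta,\bG^nv_1\rangle$, so that $Z_{n,0}=z_n(C)$. By \eqref{eq:test} we have $\bG v_1\le4v_1$, hence $z_{n+1}(\theta)\le4z_n(\theta)$. Using \eqref{eq:test} again, for $\theta>0$,
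\[
\chi(\theta)z_n(q\theta)=\lambda(\theta)z_n(\theta)-z_{n+1}(\theta)\ge(\lambda(\theta)-4)z_n(\theta).
\]
Since $\lambda(\theta)>4$, the ratio $z_n(q\theta)/z_n(\theta)$ is bounded below by a positive constant independent of $n$. This is trivially true for $\theta=0$ as well. Finally, \eqref{eq:L} gives $\bL f(h)\ge(1-BD)q^hf(h)$ for $f\ge0$. Therefore
\[
Z_{N,r}\ge\langle v_C,\bL^r\bG^{N-r}v_1\rangle\ge(1-BD)^rz_{N-r}(q^rC)\ge c\,z_{N-r}(C)\ge c\,4^{-2r}Z_{N+r,0}.
\]
Together with \eqref{eq:compare}, this completes the proof.
\end{proof}

\begin{remark}
The triple point $A=C=1$ is left open in \cite{SY}, where a uniform limit for $\loc_1/N$ is conjectured. This fails for $q=\gamma=\delta=0$. In that case Proposition~\ref{prop:MPA} applies with $r=1$, the matrix $\bL$ is the projection onto $h=0$, and $\bG^nv_1(0)=\binom{2n+1}n$ by the reflection principle. Hence $\mt_{N,1}(\loc_1=i)$ is proportional to $\binom{2i-1}{i-1}\binom{2(N-i)+1}{N-i}$, a special case of the factorization in \cite[Remark 2.1]{ALS}. By Stirling's formula, $\loc_1/N$ converges to the arcsine law.
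\end{remark}

\end{document}
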